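\documentclass{article}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{defn}{Definition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\EE}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\err}{\operatorname{err}}
\newcommand{\Psub}{P_{\rm sub}}
\newcommand{\Pfull}{P_{\rm full}}

\title{Selective inference with groups of variables for non-Gaussian errors and arbitrary selection rules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The truncated $\chi$ and $F$ tests are exact after model selection when the errors are Gaussian. We show that they remain approximately valid for smooth non-Gaussian errors after \emph{every} selection rule based on the least squares sufficient statistics. The rule need not be randomized, affine or quadratic, and no margin condition is imposed. For a given group and a smooth non-Gaussian error law, the truncated $\chi$ test is asymptotically valid after all rules throughout the column space of the design if and only if the largest leverage $h$ tends to zero. This is Huber's condition for least squares without selection, and it allows $o(n)$ predictors. Under a tail condition, the $p$-value of either test for a group of size $k$, given a selection event of probability $\pi$, is within $C\sqrt{kh}\log^{3/2}(e/\pi)$ of uniform in total variation. For the truncated $\chi$ test the powers of $h$ and of the logarithm are sharp, and the bound extends to any number of dependent outcomes.
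\end{abstract}

\section{Introduction}

Conditional selective inference adjusts a test for model selection by restricting its null distribution to the event that the model was selected \cite{FST,LSST}. Loftus and Taylor \cite{LT} developed this approach for groups of variables. Their truncated $\chi$ and $F$ statistics, $T\chi$ and $T_F$, are exact for Gaussian errors, and they can be computed whenever the selection event is given by quadratic inequalities.

The Gaussian assumption appears to matter more here than in classical regression. A classical test needs one contrast to be nearly normal. A selective test needs it to be nearly normal given all the other coefficients, and on an event that may be rare and irregular. Existing robustness results therefore fix the dimension, restrict the selection event, or randomize the selection.

We show that none of these is needed when the errors are smooth and the leverages are small. For a given group, selection adds nothing to the condition on the design that Huber \cite{Hub} found for ordinary least squares (Theorem~\ref{thm:huber}). If the rule also chooses which of $N$ hypotheses to test, the condition for groups of bounded size becomes $h\log^3N\to0$ (Theorems~\ref{thm:chi} and~\ref{thm:F}). The number of possible models and the shapes of the selection events play no role.

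\subsection{One-way layout example}\label{sec:ex}

Consider $p$ cells with $m$ observations each, so that every leverage is $h=1/m$. Suppose the errors are skewed and $p\to\infty$. Without selection, the usual test of the grand mean is asymptotically valid for any $m$.

Now test the grand mean only when its estimate is positive and the between-cell sum of squares exceeds $p$. For fixed $m$ the $T\chi$ test is invalid (Proposition~\ref{prop:h}). Our results show that it becomes valid, after this or any other rule based on the cell means, once $m\to\infty$, however slowly.

This cannot be deduced from a total variation approximation to the joint law of the cell means. Let $W_j$ be the standardized cell means and $\kappa$ the skewness of the errors. Then $\sum_jW_j^3$ has mean $\kappa p/\sqrt m$ and variance $O(p)$. The vector $(W_j)$ is thus asymptotically singular with respect to its Gaussian counterpart whenever $p/m\to\infty$.

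\subsection{Background: asymptotics of selective inference}

Tibshirani, Rinaldo, Tibshirani and Wasserman \cite{TRTW} proved uniform validity of the truncated Gaussian pivot for forward stepwise, least angle regression and the lasso with a fixed number of predictors. They also gave a high-dimensional counterexample. Tian and Taylor \cite{TT17} let the dimension grow for affine procedures, under conditions on the selection events and the truncation limits. Jasiak and Tuvaandorj \cite{JT} allow growing dimension in generalized linear models. Another line of work smooths the problem by randomizing the selection \cite{TT18,Pan,BGGP,PPW}. Some of these results cover discrete errors or more predictors than observations. For arbitrary rules neither is possible, as Theorem~\ref{thm:huber} and Section~\ref{sec:sharp} show.

Our starting point comes from the central limit theorem for Fisher information \cite{BBN,ABBN,JB}. The projected vector field in Lemma~\ref{lem:score} is the one used by Bubeck and Ganguly \cite{BG}, following \cite{ABBN}. Under a spectral gap assumption, the case $q=2$ of that lemma is essentially contained in their proof. What we add is a bound on all moments of the score, a version that also conditions on the residual sum of squares, and an inequality that converts such bounds into relative errors on arbitrary rare events.

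\subsection{The conditional score framework}

We compare the true law with one in which only the tested coordinates $W$ are given their Gaussian-theory distribution. The remaining statistics $Z$ keep their true law, which may be far from Gaussian. Throughout, $|\cdot|$ is the Euclidean norm and $\|\cdot\|_q$ is the $L^q$ norm under the true law $\PP$.

\begin{lem}\label{lem:transfer}
Let $\nu$ be a probability measure on an open convex subset of $\R^k$ with density $e^{-V}$, where $\nabla^2V\succeq I$. Let $(W,Z)$ have density $r(w,z)$ with respect to $\QQ:=\nu\otimes\operatorname{law}(Z)$. Suppose that for almost every $z$ the function $r(\cdot,z)$ is weakly differentiable, with $\nabla_wr=-rs$. For $q\ge2$ put $\delta_q:=4\sqrt q\,\||s|\|_q$. Then for every measurable set $B$,
\begin{equation}\label{eq:transfer}
\Delta(B):=\int_B|r-1|\,d\QQ\ \le\ \delta_q\{\PP(B)+\Delta(B)\}^{1-1/q}.
\end{equation}
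\end{lem}

\begin{proof}
We use the inequality
\[
\|\rho-\nu(\rho)\|_{L^q(\nu)}\le2\sqrt q\,\||\nabla\rho|\|_{L^q(\nu)}.
\]
It is due to Pisier \cite{Pis} for the standard Gaussian measure. It holds for $\nu$ because $\nu$ is a 1-Lipschitz image of that measure \cite{Caf}, and it extends to weakly differentiable $\rho$ by approximation.

Take $\rho=r(\cdot,z)^{1/q}$. Then $|\nabla\rho|\le\rho|s|/q$, as one sees by first replacing $r$ with $r+\epsilon$. Since $\|\rho\|_{L^q(\nu)}=1$, we have $|1-\nu(\rho)|\le\|\rho-\nu(\rho)\|_{L^q(\nu)}$. Integrating $q$th powers over $z$ gives
\[
\|r^{1/q}-1\|_{L^q(\QQ)}\le\frac4{\sqrt q}\Big(\int|s|^qr\,d\QQ\Big)^{1/q}=\frac{\delta_q}q .
\]
By the mean value theorem, $|r-1|\le q|r^{1/q}-1|\max(1,r)^{1-1/q}$. Now apply H\"older's inequality on $B$ and use $\max(1,r)\le r+|r-1|$.
\end{proof}

We call $s$ the \emph{conditional score}. The rest of the work is to bound its moments, which do not involve the selection rule.

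\section{Model selection with groups}

We observe $y=\mu+\sigma\eps\in\R^n$, where the $\eps_i$ are independent with mean zero, variance one and common density $f$. The design $X$ is fixed and nonzero. Let $P$ be the projection onto its column space, and let
\[
h:=\max_iP_{ii}\ \ge\ \operatorname{rank}(X)/n\ \ge\ 1/n .
\]
Write $S(y)=Py$ when $\sigma$ is known, and $S(y)=(Py,|y|^2)$ when it is not. Because the rules below are arbitrary, we may rescale and set $\sigma=1$.

\begin{defn}
A least squares selection procedure is a measurable map $M$ from $S(y)$ to a countable set of models. Each model $m$ specifies a target, which is the hypothesis to be tested if $m$ is selected. We write $E_m:=\{y:M(S(y))=m\}$ and $\pi_m:=\PP(E_m)$.
\end{defn}

A model may record the order of entry, signs or any other information. Many models may share a target. If several groups are tested in each model, the results apply to each test separately.

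Let $\mathcal M_0$ be the set of models with $\pi_m>0$ whose null hypothesis is true. For $m\in\mathcal M_0$ with $p$-value $\hat p_m$, define
\[
\err_m:=\sup_{J\subset[0,1]}\big|\PP(\hat p_m\in J\mid E_m)-\operatorname{Leb}(J)\big|,
\qquad
\overline{\err}:=\sum_{m\in\mathcal M_0}\pi_m\err_m ,
\]
where $J$ ranges over Borel sets. The selective type 1 error at level $\alpha$ is within $\err_m$ of $\alpha$.

\begin{lem}\label{lem:pvalues}
Suppose there are at most $N$ targets. Suppose that for each target whose null hypothesis is true, $S(y)$ is a function of a pair $(W,Z)$ as in Lemma~\ref{lem:transfer} with $\delta_q\le\delta$. Suppose also that under the corresponding $\QQ$, the $p$-value $\hat p_m$ is uniform given $E_m$ for each model $m$ with that target. Then
\[
\err_m\le2\delta\,\pi_m^{-1/q},\qquad\overline{\err}\le2\delta N^{1/q}.
\]
\end{lem}

\begin{proof}
Uniformity under $\QQ$ gives
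\[
\PP(\hat p_m\in J,E_m)-\operatorname{Leb}(J)\pi_m=\int_{E_m}\big(1\{\hat p_m\in J\}-\operatorname{Leb}(J)\big)(r-1)\,d\QQ ,
\]
so $\pi_m\err_m\le\Delta(E_m)$. Note that $x\le\theta(1+x)$ implies $\min(x,1)\le2\theta$. By \eqref{eq:transfer}, this applies to $x=\Delta(E_m)/\pi_m$ with $\theta=\delta\pi_m^{-1/q}$, which proves the first bound.

For the second, let $B_j$ be the union of the events $E_m$, $m\in\mathcal M_0$, with the $j$th target. Let $\Delta_j$ be the corresponding value of $\Delta(B_j)$. The $B_j$ are disjoint, so $x=\sum_j\Delta_j$ satisfies $\overline{\err}\le x$. By \eqref{eq:transfer} and H\"older's inequality, $x\le\delta N^{1/q}(1+x)$.
\end{proof}

\subsection{Error distribution}

Define the score, its nonlinear part and the Stein kernel by
\[
\psi:=-f'/f,\qquad\omega(x):=\psi(x)-x,\qquad\tau(x):=\frac1{f(x)}\int_x^\infty tf(t)\,dt .
\]
We use two conditions.
\begin{itemize}
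\item[(A1)] $f$ is absolutely continuous on $\R$, the set $\{f>0\}$ is an interval, and $\mathcal I:=\EE\psi(\eps_1)^2<\infty$.
\item[(A2)] In addition, $f>0$ everywhere, $\psi(\eps_1)$ is sub-Gaussian, and $\tau$ is bounded and Lipschitz.
\end{itemize}
Under (A1), $f$ is bounded and continuous, and $\EE\omega(\eps_1)=\EE\,\eps_1\omega(\eps_1)=0$. The condition covers the logistic and Laplace laws and Student laws with finite variance.

Under (A2), $\eps_1$ is sub-Gaussian, because $(\log\tau f)'=-x/\tau$. Condition (A2) holds if $\log f(x)+cx^2$ is Lipschitz for some $c>0$. Indeed, in that case $\tau(x)=1/(2c)+O(1/|x|)$, so $\tau'=\tau\psi-x$ is bounded. An example is any bounded variable plus an independent Gaussian one.

Functions are applied to vectors coordinatewise, and $C$ denotes constants depending only on $f$.

\section{Truncated $\chi$ significance test}\label{sec:chi}

\subsection{Test statistic, null hypothesis, and distribution}

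Suppose $\sigma$ is known. A target is a $k$-dimensional subspace $L$ of the column space of $X$, with orthonormal basis $U$ and projection $P_L=UU^T$. The null hypothesis is $P_L\mu=0$, and $\mu$ is otherwise arbitrary. To test a group $g$ in an active set $A$, one takes $L$ to be spanned by $(I-P_{A\setminus g})X_g$.

Put $T=|P_Ly|$, $u=P_Ly/T$ and $z=y-P_Ly$. With $f_k$ the $\chi_k$ density, the $p$-value of \cite{LT} is
\[
T\chi:=\frac{\int_{M_m\cap[T,\infty)}f_k(t)\,dt}{\int_{M_m}f_k(t)\,dt},\qquad M_m:=\{t\ge0:z+tu\in E_m\}.
\]
It depends on $y$ only through $Py$.

\begin{thm}\label{thm:chi}
Assume (A2). For every $n$, $X$ and $\mu$, and every least squares selection procedure whose targets have dimension at most $k$, the $T\chi$ $p$-values satisfy
\begin{equation}\label{eq:main1}
\err_m\le C\sqrt{kh}\,\log^{3/2}(e/\pi_m),\qquad m\in\mathcal M_0 .
\end{equation}
If there are at most $N$ distinct targets, then
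\begin{equation}\label{eq:main2}
\overline{\err}\le C\sqrt{kh}\,\log^{3/2}(eN).
\end{equation}
\end{thm}

\begin{thm}\label{thm:huber}
Let $f$ be a non-Gaussian density satisfying (A1). For any sequence of designs, the following are equivalent.
\begin{itemize}
\item[(i)] $h\to0$.
\item[(ii)] For all fixed $k$ and $N$, the $T\chi$ $p$-values satisfy $\overline{\err}\to0$, uniformly over $\mu$ and over all least squares selection procedures with at most $N$ targets of dimension at most $k$.
\end{itemize}
\end{thm}

Both theorems use the pair
\[
W=U^T\eps,\qquad Z=(P-P_L)\eps,\qquad\nu=N(0,I_k).
\]
Under $\QQ$ and the null hypothesis, $T$ has the $\chi_k$ law and is independent of $(u,Z)$. Since $M_m$ is a function of $(u,Z)$, the $p$-value is exactly uniform given $E_m$. This is the argument of \cite[Theorem 3.1]{LT}.

The density of $(W,Z)$ is obtained by integrating $\prod_if(\eps_i)$ over the orthogonal complement of the column space. The product and its gradient are integrable, so we may differentiate under this integral. The conditional score is therefore
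\begin{equation}\label{eq:s}
s=\EE[U^T\psi(\eps)\mid P\eps]-W=\EE[U^T\omega(\eps)\mid P\eps].
\end{equation}
Any other pivot that is uniform under $\QQ$ obeys the same bounds. This includes the truncated Gaussian pivot of \cite{LSST} evaluated at the true parameter, so the associated confidence intervals are covered too.

\subsection{Bounding the conditional score}

Each coordinate of $U^T\omega(\eps)$ is of order one. The next lemma shows that $P\eps$ carries almost no information about it.

\begin{lem}\label{lem:score}
Assume (A1). Let $a$ be a function such that $af$ is absolutely continuous and $\EE a(\eps_1)=0$. Put $b:=-(af)'/f$, and suppose $a,b\in L^2(f)$. For a unit vector $\eta$ define
\[
D:=\sum_{i\ne j}P_{ij}\,\eta_j\,a(\eps_j)\psi(\eps_i)+\sum_jP_{jj}\,\eta_j\,b(\eps_j).
\]
Then
\begin{equation}\label{eq:identity}
\EE[\eta^Tb(\eps)\mid P\eps]=\EE[D\mid P\eps],
\qquad
\|D\|_2\le2\sqrt{h\mathcal I}\,\|a(\eps_1)\|_2+h\|b(\eps_1)\|_2 .
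\end{equation}
Under (A2), the choice $a=1-\tau$ gives $b=\omega$ and $\|D\|_q\le Cq\sqrt h$ for all $q\ge2$.
\end{lem}

\begin{proof}
Let $\xi_j=\eta_ja(\eps_j)$, and let $H$ be a smooth bounded function of $\eps$ with bounded gradient. Integration by parts in one coordinate gives
\[
\EE[\xi_j\partial_jH]=\EE[\eta_jb(\eps_j)H],\qquad
\EE[\xi_j\partial_iH]=\EE[\xi_j\psi(\eps_i)H]\quad(i\ne j).
\]
Summing these,
\begin{equation}\label{eq:ibp}
\EE[\xi^T\nabla H]=\EE[\eta^Tb(\eps)H],\qquad\EE[(P\xi)^T\nabla H]=\EE[DH].
\end{equation}
If $H$ is a function of $P\eps$, then $P\nabla H=\nabla H$ and the two left sides agree. This proves the identity in \eqref{eq:identity}.

The part of $D$ with $i<j$ is the sum of the martingale differences
\[
Y_j=\xi_j\sum_{i<j}P_{ij}\psi(\eps_i).
\]
The part with $i>j$ has the same form in the reverse order. We use Rio's inequality \cite{Rio}: martingale differences satisfy $\|\sum_jY_j\|_q^2\le(q-1)\sum_j\|Y_j\|_q^2$ for $q\ge2$. The two factors of $Y_j$ are independent, and $\sum_iP_{ij}^2=P_{jj}\le h$. Hence $\|Y_j\|_2\le|\eta_j|\,\|a(\eps_1)\|_2\sqrt{h\mathcal I}$. The diagonal part of $D$ is a sum of independent centered variables whose coefficient vector has norm at most $h$. This gives the $L^2$ bound.

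Under (A2) we have $\EE\tau(\eps_1)=1$ and $(\tau f)'=-xf$, so $a=1-\tau$ is centered and $b=\omega$. Now $a$ is bounded and $\psi,\omega$ are sub-Gaussian. So $\|Y_j\|_q\le C|\eta_j|\sqrt{qh}$, and the diagonal part has $L^q$ norm at most $Ch\sqrt q$. Rio's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:chi}]
Apply Lemma~\ref{lem:score} with $\eta$ equal to each column of $U$. By \eqref{eq:s} and Jensen's inequality, each coordinate of $s$ has $L^q$ norm at most $Cq\sqrt h$. Therefore $\||s|\|_q\le Cq\sqrt{kh}$ and $\delta_q\le Cq^{3/2}\sqrt{kh}$. Apply Lemma~\ref{lem:pvalues} with $q=2+\log(1/\pi_m)$ for \eqref{eq:main1}, and with $q=2+\log N$ for \eqref{eq:main2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:huber}]
Assume (i). Consider the functions $-B'/f$, where $B$ is smooth with compact support in the interval $\{f>0\}$. An element of $L^2(f)$ orthogonal to all of them has zero distributional derivative on that interval, so it is constant. These functions are therefore dense among the centered elements of $L^2(f)$.

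Given $\epsilon>0$, choose $B$ with $\|\omega+B'/f\|_{L^2(f)}\le\epsilon$. The number $c=\int B=-\int xB'(x)\,dx$ satisfies $|c|\le\epsilon$, because $\omega$ is orthogonal to $x$. Take $a=B/f-c$, which is bounded and centered. Then $b=-B'/f-c\psi$, so $\|b-\omega\|_{L^2(f)}\le\epsilon(1+\sqrt{\mathcal I})$. By Lemma~\ref{lem:score}, every unit vector $\eta$ satisfies
\[
\|\EE[\eta^T\omega(\eps)\mid P\eps]\|_2\le\epsilon(1+\sqrt{\mathcal I})+C_\epsilon\sqrt h .
\]
Thus $\delta_2\to0$ uniformly over targets of dimension at most $k$, and Lemma~\ref{lem:pvalues} with $q=2$ gives (ii).

Conversely, suppose that along a subsequence some leverage $P_{ii}$ tends to $c^2>0$. Let $\eta=Pe_i/\sqrt{P_{ii}}$, so that $\eta_i\to c$. Take $\mu=0$ and $L=\operatorname{span}(\eta)$, and let the selected model be the sign of $\eta^Ty$. Then $T\chi=2\{1-\Phi(|\eta^T\eps|)\}$.

Along a further subsequence, $\eta^T\eps$ converges in law to $c\eps_1+\zeta$, with $\zeta$ independent of $\eps_1$. This limit has a continuous density. If (ii) holds, that density is a multiple of the standard normal density on each half-line, and by continuity it is standard normal. Cram\'er's decomposition theorem then makes $\eps_1$ Gaussian, a contradiction.
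\end{proof}

\section{Truncated $F$ significance test}\label{sec:F}

Now let $\sigma$ be unknown, so that the rule may also use the residual sum of squares. A target is a pair of nested projections $\Psub$ and $\Pfull=\Psub+UU^T$ onto subspaces of the column space of $X$, where $U$ has $k$ orthonormal columns. We assume that the smaller model contains an intercept, so $U^T\mathbf 1=0$. The null hypothesis is $\mu=\Psub\mu$, which makes the $F$ statistic central for Gaussian errors.

Following \cite{LT}, put $R_1=(I-\Psub)y$, $R_2=(I-\Pfull)y$, $d_2=\operatorname{Tr}(I-\Pfull)$ and $c=k/d_2$. Let $v_\Delta$ and $v_2$ be the unit vectors along $R_1-R_2$ and $R_2$, and define
\[
T=\frac{|R_1|^2-|R_2|^2}{c|R_2|^2},\qquad
y(t)=\Psub y+|R_1|\,\frac{\sqrt{ct}\,v_\Delta+v_2}{\sqrt{1+ct}} .
\]
The $p$-value $T_F$ is the survival function at $T$ of the $F_{k,d_2}$ law truncated to $\{t\ge0:y(t)\in E_m\}$.

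\begin{thm}\label{thm:F}
Assume (A2). For every least squares selection procedure based on $(Py,|y|^2)$ whose targets test at most $k$ dimensions, the $T_F$ $p$-values satisfy \eqref{eq:main1} and \eqref{eq:main2}.
\end{thm}

Under the null hypothesis, $S(y)$ is equivalent to $S:=(P\eps,|R|^2)$, where $R=(I-P)\eps$. The next lemma shows that the extra conditioning does not change the order of the score.

\begin{lem}\label{lem:scoreF}
Assume (A2) and $h\le1/2$. There is an absolute constant $c_0>0$ such that the following holds for $2\le q\le c_0n$. If $\eta=P\eta$ is a unit vector with $\eta^T\mathbf 1=0$, then
\[
\|\EE[\eta^T\omega(\eps)\mid S]\|_q\le Cq\sqrt h .
\]
\end{lem}

\begin{proof}
Let $n_0=\operatorname{Tr}(I-P)\ge n/2$. For $2\le q\le n/8$ and every orthogonal projection $\Pi$,
\begin{equation}\label{eq:aux}
\begin{gathered}
\||R|^{-2}\|_q\le C/n,\qquad\||\eps|\|_q\le C\sqrt n,\\
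\|\eps^T\Pi\,\omega(\eps)\|_q+\|\eps^T\Pi\,\psi(\eps)-\operatorname{Tr}\Pi\|_q\le C\sqrt{nq}.
\end{gathered}
\end{equation}
For the first bound, an $n_0$-dimensional projection of independent variables with bounded densities has density at most $C^{n_0}$ \cite{RV15}. Hence $\PP(|R|\le t\sqrt{n_0})\le(Ct)^{n_0}$, which we integrate. The other bounds follow by polarization from the Hanson--Wright inequality \cite{RV13}. It states that a centered quadratic form with matrix $\Pi$ in independent centered sub-Gaussian variables has $L^q$ norm at most $C(\sqrt q\,\|\Pi\|_F+q\|\Pi\|_{\rm op})$. Here we also use $\EE\,\eps_1\omega(\eps_1)=0$ and $\EE\,\eps_1\psi(\eps_1)=1$.

Take $a=1-\tau$, and let $\xi$ and $D$ be as in Lemma~\ref{lem:score}. Let $H$ be a smooth function of $S$ with compact support in $\{|R|>0\}$. Its gradient lies in the span of $R$ and the columns of $X$, so
\[
\xi^T\nabla H=(P\xi)^T\nabla H+\gamma R^T\nabla H,\qquad\gamma:=\xi^TR/|R|^2 .
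\]
Replacing $\eps$ by $\eps+tR$ replaces $R$ by $(1+t)R$. Differentiating at $t=0$ gives
\[
R^T\nabla\gamma=|R|^{-2}\sum_i\eta_ia'(\eps_i)R_i^2-\gamma .
\]
Also $\operatorname{div}R=n_0$. Integration by parts therefore gives $\EE[\gamma R^T\nabla H]=\EE[D'H]$, where
\[
D':=\gamma\{R^T\psi(\eps)-n_0+1\}-|R|^{-2}\sum_i\eta_ia'(\eps_i)R_i^2 .
\]
Together with \eqref{eq:ibp}, this shows that $\EE[\eta^T\omega(\eps)\mid S]=\EE[D+D'\mid S]$. It remains to bound $D'$.

Since $|\eta_i|=|e_i^TP\eta|\le\sqrt h$ and $a'$ is bounded, the last term of $D'$ is at most $C\sqrt h$ in absolute value. For the first term, write $\xi^TR=\xi^T\eps-\xi^TP\eps$. The sum $\xi^T\eps$ is centered because $\eta^T\mathbf 1=0$, so its $L^q$ norm is at most $C\sqrt q$. The off-diagonal part of $\xi^TP\eps$ has norm at most $Cq\sqrt h$, by the martingale argument of Lemma~\ref{lem:score} with $\eps_i$ in place of $\psi(\eps_i)$. Its diagonal part has norm at most $Ch\sum_i|\eta_i|+Ch\sqrt q\le Ch\sqrt n$. For $q\le c_0n$, H\"older's inequality and \eqref{eq:aux} now give
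\[
\|D'\|_q\le C\big(\sqrt q+q\sqrt h+h\sqrt n\big)\sqrt{q/n}+C\sqrt h\le Cq\sqrt h ,
\]
where the last step uses $h\ge1/n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:F}]
We will take $q=2+\log(1/\pi_m)$ or $q=2+\log N$. We may assume that $h\le1/2$ and that $q$ is at most a small multiple of $n$. Otherwise $q^{3/2}\sqrt h$ is bounded below, and the claims hold after enlarging $C$. In particular $d_2\ge n/2$ is large.

Under the null hypothesis, write
\[
\eps=\Psub\eps+|R_1|\big(Uw+\sqrt{1-|w|^2}\,v_2\big),\qquad w=U^T\eps/|R_1| .
\]
For Gaussian errors, the four variables $\Psub\eps$, $|R_1|$, $w$ and $v_2$ are independent, and $w$ has density proportional to $(1-|w|^2)^{(d_2-2)/2}$. Set
\[
W=\sqrt{d_2-2}\;w,\qquad Z=(\Psub\eps,\,|R_1|,\,Pv_2),
\]
and let $\nu$ be the law of $W$ for Gaussian errors. The negative logarithm of its density has Hessian at least $I$. The pair $(W,Z)$ and the statistic $S$ determine each other.

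Under $\QQ$, the statistic $T=|w|^2/\{c(1-|w|^2)\}$ has the $F_{k,d_2}$ law and is independent of $(w/|w|,Z)$. The truncation set is a function of $(w/|w|,Z)$. So $T_F$ is uniform given $E_m$ under $\QQ$.

Let $\Lambda(\eps)$ be the likelihood ratio of the true errors to Gaussian errors. It is positive and locally Lipschitz, with $\nabla\log\Lambda=-\omega(\eps)$. Up to a factor depending only on $Z$, the density $r(W,Z)$ is the average of $\Lambda$ over the Gaussian conditional law of $v_2$ given $Pv_2$. That law is compactly supported and does not depend on $W$. Differentiating under the average, the coordinate of the conditional score belonging to a column $\eta$ of $U$ is
\[
s_\eta=\frac{|R_1|}{\sqrt{d_2-2}}\;
\EE\Big[\eta^T\omega(\eps)-\frac{(\eta^T\eps)\,R_2^T\omega(\eps)}{|R_2|^2}\;\Big|\;S\Big].
\]
We bound the pieces in $L^{2q}$. The prefactor has norm at most $C$ by \eqref{eq:aux}. The first term contributes at most $Cq\sqrt h$ by Lemma~\ref{lem:scoreF}. Since $|R_2|\ge|R|$, the second contributes at most $C\sqrt q\,\sqrt{nq}/n\le Cq\sqrt h$, again by \eqref{eq:aux}. Thus $\delta_q\le Cq^{3/2}\sqrt{kh}$, and Lemma~\ref{lem:pvalues} finishes the proof.
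\end{proof}

\section{Choosing a model with AIC or cross-validation}

The residual sum of squares of a submodel $A$ is $|y|^2-|P_APy|^2$. Hence forward stepwise with groups, backward elimination and best subset selection are least squares selection procedures, whether they are stopped by AIC, by BIC or after a fixed number of steps. So are the lasso and the group lasso. Tuning by minimizing the cross-validated squared error is covered by splitting each column of $X$ into its restrictions to the folds. In that case $h$ is the largest within-fold leverage.

Suppose there are $G$ groups of size at most $k$, and that a selected group is tested adjusting for all the others. Then $N=G$ however many groups are selected, and (A2) gives $\overline{\err}\to0$ whenever
\[
kh\log^3(eG)\to0 .
\]
For balanced designs, in which $h$ is of order $p/n$, and groups of bounded size, this allows $p=o(n/\log^3n)$ predictors. If instead each test adjusts for the selected groups only, as in \cite{LT}, and at most $\ell$ groups are selected, then $N\le G^\ell$. The condition becomes $kh\{\ell\log(eG)\}^3\to0$.

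\subsection{Many outcomes}

The bound depends on the leverage and not on the dimension of the statistic used for selection. Let $y=\mu+\eps$ be an $n\times d$ matrix. The rows $\eps_i$ are independent with a common known covariance, which we take to be $I_d$ after whitening. A selection procedure is any measurable function of $Py$. A target is a subspace $L$ of $\{B\in\R^{n\times d}:PB=B\}$, and $T\chi$ is defined as before using the Frobenius inner product.

\begin{thm}\label{thm:many}
Suppose the rows are centered with density $e^{-V}$, where $K^{-1}I\preceq\nabla^2V\preceq KI$. Then \eqref{eq:main1} and \eqref{eq:main2} hold for every $d$, with a constant depending only on $K$.
\end{thm}

\begin{proof}
Put $\psi=\nabla V$ and $\omega(x)=\psi(x)-x$. Integrating the bound
\[
e^{-V(x-v)}\ge e^{-V(x)+v^T\psi(x)-K|v|^2/2}
\]
over $x$ gives $\EE e^{v^T\psi(\eps_1)}\le e^{K|v|^2/2}$. Strong log-concavity gives the same bound for $v^T\eps_1$. By \cite{Fat}, there is a symmetric matrix function $\tau$ with $\|\tau\|_{\rm op}\le K$ such that $\EE[v^T\eps_1H(\eps_1)]=\EE[v^T\tau(\eps_1)\nabla H(\eps_1)]$ for smooth $H$. In particular $\EE\tau(\eps_1)=I$.

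Let $\eta\in L$ have rows $\eta_j$ and unit norm. Put $\xi_j=\{I-\tau(\eps_j)\}\eta_j$, which is centered and satisfies $|\xi_j|\le(1+K)|\eta_j|$. Write $\nabla_j$ for the gradient in row $j$. Then
\[
\EE[\xi_j^T\nabla_jH]=\EE[\eta_j^T\omega(\eps_j)H],\qquad
\EE[\xi_j^T\nabla_iH]=\EE[\xi_j^T\psi(\eps_i)H]\quad(i\ne j).
\]
If $H$ is a function of $P\eps$, then $\nabla_jH=\sum_iP_{ij}\nabla_iH$. As in \eqref{eq:s} and \eqref{eq:identity}, the conditional score in direction $\eta$ is therefore $\EE[D\mid P\eps]$, with
\[
D=\sum_{i\ne j}P_{ij}\,\xi_j^T\psi(\eps_i)+\sum_jP_{jj}\,\eta_j^T\omega(\eps_j).
\]
Given $\eps_j$, the martingale difference $\xi_j^T\sum_{i<j}P_{ij}\psi(\eps_i)$ is sub-Gaussian with parameter at most $|\xi_j|\sqrt{Kh}$. Rio's inequality again gives $\|D\|_q\le C_Kq\sqrt h$, and the proof of Theorem~\ref{thm:chi} applies unchanged.
\end{proof}

For example, take $X=\mathbf 1$, so that $h=1/n$. Gaussian selective inference for one of $d$ dependent means, chosen by any rule from the vector of sample means, is then asymptotically valid whenever $\log^3d=o(n)$.

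\section{Sharpness of the bounds}\label{sec:sharp}

We return to the layout of Section~\ref{sec:ex}, with $p$ cells of size $m$ and $\mu=0$. Let $W_j$ be the sum over cell $j$ divided by $\sqrt m$. We assume (A2) and $\kappa:=\EE\eps_1^3>0$, and write $\kappa_4=\EE\eps_1^4-3$.

The first example shows that the leverage of the whole design matters, even for a contrast that gives equal weight to all observations.

\begin{prop}\label{prop:h}
Let $L=\operatorname{span}(\mathbf 1)$ and $E=\{\bar y>0,\ |Py-\bar y\mathbf 1|^2\ge p\}$. For fixed $m$ and $p\to\infty$, $\PP(E)$ has a limit greater than $1/4$, and the error of $T\chi$ given $E$ stays bounded away from zero. For all large $m$, its limit inferior is at least $c\kappa\sqrt h$, where $c>0$ is an absolute constant.
\end{prop}

\begin{proof}
On $E$ the truncation set is $(0,\infty)$, so $T\chi=2\{1-\Phi(T)\}$ with $T=p^{-1/2}\sum_jW_j$. Also $|Py-\bar y\mathbf 1|^2=\sum_jW_j^2-T^2$. The pair $p^{-1/2}\sum_j(W_j,W_j^2-1)$ is asymptotically normal with correlation $\rho=\kappa/\sqrt{2m+\kappa_4}\in(0,1)$. Hence $\PP(E)\to1/4+\arcsin(\rho)/(2\pi)$. Given $E$, the limit law of $T$ has density proportional to
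\[
\phi(t)\,\Phi\big(\rho t/\sqrt{1-\rho^2}\big),\qquad t>0 .
\]
This law is not half-normal. Expanding in $\rho$ shows that its Kolmogorov distance from the half-normal law is of exact order $\rho$ as $\rho\to0$.
\end{proof}

The second example shows that the logarithmic factors in \eqref{eq:main1} and \eqref{eq:main2} cannot be reduced.

\begin{prop}\label{prop:log}
Let $p=N\to\infty$ with $h(2\log N)^3\to\lambda^2\in(0,\infty)$, and fix $\alpha\in(0,1)$. There is a procedure with $N$ one-dimensional targets that selects some target with probability bounded away from zero. Each of its selection events has probability of order $1/N$, and
\[
\PP(T\chi\le\alpha\mid E_j)\to\frac{\alpha e^{\kappa\lambda/6}}{1-\alpha+\alpha e^{\kappa\lambda/6}}
\]
uniformly in $j$.
\end{prop}

\begin{proof}
Define $x_0$ and $x_1$ by $\Phi(x_0)-1/2=(1-\alpha)/N$ and $1-\Phi(x_1)=\alpha/N$, and put $B=[0,x_0]\cup[x_1,\infty)$. Select the first cell with $W_j\in B$, if there is one, and test its mean. The truncation set is $B$. So, almost surely on $E_j$, we have $T\chi\le\alpha$ if and only if $W_j\ge x_1$.

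We have $x_1^3/\sqrt m\to\lambda$. Cram\'er's large deviation theorem and the local limit theorem for densities \cite[Chapters VII and VIII]{Pet} give
\[
N\,\PP(W_j\ge x_1)\to\alpha e^{\kappa\lambda/6},\qquad N\,\PP(0\le W_j\le x_0)\to1-\alpha .
\]
All the claims follow from independence of the cells.
\end{proof}

The limiting selective type 1 error exceeds $\alpha$ for every $\lambda>0$, and it tends to one as $\lambda\to\infty$.

Finally, some smoothness of the errors is needed. Suppose they take finitely many values, so that $Py$ lies in a finite set. Choose $t_0>0$ below every nonzero value of $|P_Ly|$ on that set. Let $E$ be the union of $\{|P_Ly|\le t_0\}$ and the set where $Py$ lies in a small neighborhood of the finite set. Then $E$ has probability one. As the neighborhood shrinks, $T\chi$ tends to zero whenever $P_Ly\ne0$. We do not know the weakest smoothness condition under which Theorem~\ref{thm:huber} holds.

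\end{document}
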